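\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\frm}{\mathfrak m}
\newcommand{\dfrm}{\,d\mathfrak m}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Indecomposable sets of finite perimeter beyond PI spaces
\let\thefootnote\relax\footnotetext{{\it Keywords\,}: set of finite perimeter,
indecomposable set, connected component, Poincar\'e inequality, non-doubling measure}}
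\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti \cite{L}, improving on Bonicatto--Pasqualetto--Rajala \cite{BPR}, showed that sets of
finite perimeter split into countably many indecomposable sets in every complete doubling
space with a $(1,1)$-Poincar\'e inequality. We characterize the metric measure spaces in which
this decomposition holds: every compact set of finite perimeter and positive measure must have
a connected component of positive measure. Under a Poincar\'e inequality, we replace doubling
by the lower bound $\exp(-c\log^2(1/r))$ for the measure of small balls, which covers all spaces
of finite Hausdorff dimension. We show that this bound is optimal up to the value of $c$.
In particular, the Poincar\'e inequality alone does not suffice.
\end{abstract}

\section{Introduction}

A set of finite perimeter is \emph{indecomposable} if every way of cutting it into two pieces
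of positive measure strictly increases the total perimeter. We say that a metric measure space
$(X,d,\frm)$ has the \emph{decomposition property} if every set of finite perimeter $E$ admits,
up to a null set, a finite or countable partition into indecomposable sets $E_i$ of positive
measure such that $P(E,X)=\sum_iP(E_i,X)$. Euclidean spaces have this property, see
Federer \cite[4.2.25]{Fed} and Ambrosio et al.\ \cite{ACMM}.

Bonicatto--Pasqualetto--Rajala \cite{BPR} established it in isotropic PI spaces, and
Lahti \cite[Theorem 1.1]{L} in all PI spaces, that is, complete spaces with a doubling
measure and a $(1,1)$-Poincar\'e inequality. The later works \cite{BLP1,BLP2} also take place
in PI spaces. Doubling alone is not enough, by \cite[Example 2.16]{BPR}. This leaves two
questions: exactly which spaces have the decomposition property, and is doubling needed?

Our first theorem answers the first question. We assume only that $X$ is complete and separable
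and that balls have positive finite measure; definitions are collected in
Section \ref{sec:prelim}. Call a set of finite perimeter \emph{diffuse} if it contains no
indecomposable set of positive measure.

\begin{theorem}\label{thm:main}
Let $(X,d,\frm)$ be a metric measure space.
\begin{enumerate}[(i)]
\item Every set of finite perimeter $E$ has a partition, unique up to null sets, into a diffuse
set $E_0$ and at most countably many indecomposable sets $\{E_i\}_{i\in I}$ of positive measure
such that
\[
P(E,X)=P(E_0,X)+\sum_{i\in I}P(E_i,X).
\]
Every indecomposable subset of $E$ of positive measure is contained, up to a null set, in
exactly one $E_i$, $i\in I$.
\item The space has the decomposition property if and only if every compact set of finite
perimeter and positive measure has a connected component of positive measure.
\end{enumerate}
\end{theorem}

Thus uniqueness and maximality of the pieces hold in every space, and the only obstruction to
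existence is a topological one. Concerning the second question, we show that doubling can be
weakened to a condition that allows even infinite-dimensional spaces.

\begin{theorem}\label{thm:poincare}
Suppose that $X$ supports a $(1,1)$-Poincar\'e inequality with dilation $\lambda\ge1$, and that
\begin{equation}\label{eq:growth}
\liminf_{r\to0}\frac{\log\big(1/\frm(B(x,r))\big)}{\log^2(1/r)}<\frac1{2\log(2\lambda)}
\quad\textrm{for a.e. }x\in X.
\end{equation}
Then $X$ has the decomposition property. In particular, every space of finite Hausdorff
dimension that supports a $(1,1)$-Poincar\'e inequality has the decomposition property.
\end{theorem}

For a doubling measure the left-hand side of \eqref{eq:growth} is zero, so
Theorems \ref{thm:main} and \ref{thm:poincare} contain \cite[Theorem 1.1]{L}. It is natural to
expect that \eqref{eq:growth} could be dropped altogether. This is false, and for every
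$\lambda$ the condition is sharp up to an absolute constant.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C_0$ with the following property. For every $\lambda\ge1$ there
is a compact metric measure space that supports a $(1,1)$-Poincar\'e inequality with dilation
$\lambda$, satisfies
\[
\limsup_{r\to0}\ \sup_{x\in X}\frac{\log\big(1/\frm(B(x,r))\big)}{\log^2(1/r)}
\le\frac{C_0}{\log(2\lambda)},
\]
and does not have the decomposition property.
\end{theorem}

We use the Poincar\'e inequality without averages, as in \cite{BPR}. It follows from the
averaged form used in \cite{L}, and the two coincide when $\lambda=1$. So the case $\lambda=1$
of Theorem \ref{thm:sharp} shows that doubling cannot be deleted from \cite[Theorem 1.1]{L}.
If $\lambda$ is left unspecified, the two theorems give an exact threshold: it is enough that
the lower limit in \eqref{eq:growth} vanishes, and no positive bound for it is enough.
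We do not determine the best constant for a fixed $\lambda$.

Part (i) of Theorem \ref{thm:main} is close to earlier arguments. Looking for atoms among the
perimeter-additive subsets of $E$ is the method of the second proof in \cite{BPR}, which is
adapted from Kirchheim \cite{K}, and the identity that makes it work in every space is due to
Lahti \cite[Proposition 3.1]{L}. See \cite{GM} for another abstract decomposition principle.
The closest result to part (ii) that we know is \cite[Proposition 4.1]{L2}: in a geodesic PI
space, almost all of a closed set of finite perimeter lies in components of positive measure.

In Section \ref{sec:tools} we prove three propositions that hold in every metric measure space.
We deduce Theorems \ref{thm:main} and \ref{thm:poincare} from them in
Section \ref{sec:decomposition}, and prove Theorem \ref{thm:sharp} in Section \ref{sec:example}.

\section{Notation and definitions}\label{sec:prelim}

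We write $B(x,r)=\{y\colon d(x,y)<r\}$ and $\overline B(x,r)=\{y\colon d(x,y)\le r\}$, and
$u_B$ for the mean value of $u$ over a ball $B$. Logarithms are natural. For a locally
Lipschitz function $u$, let
\[
\lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(y,x)},
\]
understood as zero at isolated points. Following \cite{M}, the perimeter of a Borel set $E$ in
an open set $W$ is
\[
P(E,W):=\inf\,\liminf_{i\to\infty}\int_W\lip u_i\dfrm,
\]
where the infimum is over sequences of locally Lipschitz functions $u_i\colon W\to[0,1]$
converging to $\chi_E$ in $L^1$ on bounded subsets of $W$. Using weak upper gradients in place
of $\lip$, as in \cite{L}, gives the same perimeter \cite{AD}. We abbreviate $P(E):=P(E,X)$.
Sets of finite perimeter are always Borel.

We need the following standard facts, for which we refer to \cite{M,AD} and
\cite[Section 1]{BPR}. If $P(E)<\infty$, then $P(E,\cdot)$ extends to a finite Borel measure.
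For open $W$, the quantity $P(E,W)$ depends only on $E\cap W$ up to null sets, and it is lower
semicontinuous under $L^1$-convergence of characteristic functions on bounded sets.
For sets of finite perimeter,
\begin{equation}\label{eq:submod}
P(E\cap F,\cdot)+P(E\cup F,\cdot)\le P(E,\cdot)+P(F,\cdot).
\end{equation}
Together with lower semicontinuity this gives
\begin{equation}\label{eq:subadd}
P\Big(\bigcup_iF_i,\cdot\Big)\le\sum_iP(F_i,\cdot)\qquad\textrm{whenever }\sum_iP(F_i)<\infty.
\end{equation}
Finally, a locally Lipschitz function $u$ satisfies the coarea inequality
\begin{equation}\label{eq:coarea}
\int_\R P(\{u>t\})\,dt\le\int_X\lip u\dfrm.
\end{equation}
In particular, if $A\ne\emptyset$ is bounded, then $\{\dist(\cdot,A)<t\}$ has finite perimeter
for a.e.\ $t>0$.

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(\gamma(0))-u(\gamma(1))|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
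$\gamma\colon[0,1]\to X$. If $u$ is locally Lipschitz, then $\lip u$ is one. We say that $X$
supports a \emph{$(1,1)$-Poincar\'e inequality with dilation $\lambda\ge1$} if there is
$C_P<\infty$ such that
\[
\int_{B(x,r)}|u-u_{B(x,r)}|\dfrm\le C_Pr\int_{B(x,\lambda r)}g\dfrm
\]
for all balls, all functions $u$ integrable on balls, and all upper gradients $g$ of $u$.
In any space, we denote by $c_\lambda(x,r)\in[0,\infty]$ the least constant $c$ such that
\[
\int_{B(x,r)}|u-u_{B(x,r)}|\dfrm\le c\int_{B(x,\lambda r)}\lip u\dfrm
\]
for all bounded locally Lipschitz $u$ on $X$. The Poincar\'e inequality implies
$c_\lambda(x,r)\le C_Pr$.

For a set of finite perimeter $E$, let
\[
\cA(E):=\{F\subset E\textrm{ Borel}\colon P(F)+P(E\setminus F)=P(E)\}.
\]
Then $E$ is indecomposable precisely when every $F\in\cA(E)$ satisfies $\frm(F)=0$ or
$\frm(E\setminus F)=0$. We will use Sierpi\'nski's theorem that a set in a nonatomic finite
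measure space can be split into any finite number of parts of equal measure.

\medskip
\emph{By a metric measure space we always mean a complete separable metric space $(X,d)$ with
a Borel measure $\frm$ that is positive and finite on balls.}

\section{Main tools}\label{sec:tools}

The decomposition theorems rest on three propositions. The first describes $\cA(E)$. The other
two show that a diffuse set leaves a topological trace and a metric trace.

\begin{proposition}\label{prop:algebra}
Let $E$ have finite perimeter. Then $\cA(E)$ is a $\sigma$-algebra on $E$, and
$F\mapsto P(F,D)$ is a finite measure on $\cA(E)$ for every Borel set $D$. If $F\in\cA(E)$, then
$\cA(F)=\{A\in\cA(E)\colon A\subset F\}$ and
\begin{equation}\label{eq:cara}
P(A)=P(A\cap F)+P(A\setminus F)\quad\textrm{for every }A\subset E\textrm{ of finite perimeter}.
\end{equation}
\end{proposition}

It follows that the atoms of $\frm$ on $\cA(E)$ are exactly the indecomposable members of
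$\cA(E)$ of positive measure. In particular, $\frm$ is nonatomic on $\cA(E)$ if $E$ is diffuse.

\begin{proposition}\label{prop:dust}
Let $E$ be diffuse with $0<\frm(E)<\infty$, and let $0<\eps<1$. Then there is a compact set $K$,
all of whose connected components are null sets, such that
\[
\frm(K\setminus E)=0,\qquad\frm(E\setminus K)\le\eps,\qquad P(K)\le P(E)+\eps.
\]
\end{proposition}

\begin{proposition}\label{prop:decay}
Let $E$ be a bounded diffuse set and $\sigma:=\frm|_E$. For a.e.\ $x\in E$ and every $\kappa>2$
there is $C=C(x,\kappa)$ such that for all $\lambda\ge1$ and $0<r\le1/\lambda$,
\[
\frm(B(x,r))\le C\sigma(B(x,\kappa r))\quad\textrm{and}\quad
\sigma(B(x,r))\le Cc_\lambda(x,r)\,\sigma(B(x,\kappa\lambda r)).
\]
\end{proposition}

The identity \eqref{eq:cara} is a case of \cite[Proposition 3.1]{L}. We include a short proof.

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
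Let $F\in\cA(E)$ and $G:=E\setminus F$. Applying \eqref{eq:submod} to $A,F$ and then to
$A\cup F,G$ gives
\[
P(A\cap F)+P(A\cup F)\le P(A)+P(F),\qquad P(A\setminus F)+P(E)\le P(A\cup F)+P(G).
\]
Adding these, we get $P(A\cap F)+P(A\setminus F)\le P(A)$. The reverse inequality is
\eqref{eq:subadd}, so \eqref{eq:cara} holds.

If $A\in\cA(E)$, then \eqref{eq:cara} with $A$ and $F$ exchanged shows that
$A\cap F\in\cA(F)$. If $A\in\cA(F)$, then
\[
P(E)=P(A)+P(F\setminus A)+P(G)\ge P(A)+P(E\setminus A),
\]
so $A\in\cA(E)$. This identifies $\cA(F)$, and shows that $\cA(E)$ is an algebra on which $P$
is finitely additive.

Now let $F_1,F_2,\ldots\in\cA(E)$ be disjoint with union $H$, and let
$H_n:=F_1\cup\dots\cup F_n$. By lower semicontinuity,
\[
P(H)+P(E\setminus H)\le\liminf_{n\to\infty}\big(P(H_n)+P(E\setminus H_n)\big)=P(E),
\]
so $H\in\cA(E)$. Moreover $\sum_{i\le n}P(F_i)=P(H_n)\le P(H)$ for all $n$. Hence the two
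measures in the inequality $P(H,\cdot)\le\sum_iP(F_i,\cdot)$ have the same finite total mass,
and so they are equal.
\end{proof}

The next lemma turns an additive splitting into a topological separation, at a cost that is
small for all subsets of $E$ at once. The function $|u_i-v_i|$ in its proof also appears in
\cite[Section 3]{L}.

\begin{lemma}\label{lem:separate}
Let $E$ have finite perimeter and $0<\frm(E)<\infty$. Let $F^+\in\cA(E)$,
$F^-:=E\setminus F^+$, and $0<\eps<1$. Then there are disjoint closed sets $K^+,K^-$, contained
in the $\eps$-neighborhood of a compact set, such that
$\frm(K^+\Delta F^+)+\frm(K^-\Delta F^-)\le\eps$ and
\[
P\big(A\cap(K^+\cup K^-)\big)\le P(A)+\eps\quad\textrm{for every }A\subset E
\textrm{ of finite perimeter}.
\]
\end{lemma}

\begin{proof}
Choose $0<\eta<\eps/2$ so small that $(P(E)+\eta)/(1-2\eta)\le P(E)+\eps/2$ and, using lower
semicontinuity,
\begin{equation}\label{eq:lsc}
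P(H)\ge P(E)-\eps/2\quad\textrm{whenever }\frm(H\Delta E)\le2\eta.
\end{equation}
Take a nonempty compact $Q\subset E$ with $\frm(E\setminus Q)<\eps\eta^2/2$. Let $U$ be the
$\eps$-neighborhood of $Q$, and let $\zeta\colon X\to[0,1]$ be a $2/\eps$-Lipschitz function
that equals $1$ near $Q$ and vanishes outside $U$.

Let $u_i$ and $v_i$ be optimal sequences in the definitions of $P(F^+)$ and $P(F^-)$, and put
$w_i:=\zeta(u_i-v_i)$. Then
\[
\lip w_i\le\lip u_i+\lip v_i+\tfrac2\eps|u_i-v_i|\chi_{\overline U\setminus Q}.
\]
Since $P(F^+)+P(F^-)=P(E)$, for large $i$ the function $w:=w_i$ satisfies
\[
\int_X\lip w\dfrm\le P(E)+\eta\quad\textrm{and}\quad
\int_X|w-(\chi_{F^+}-\chi_{F^-})|\dfrm\le\eta^2.
\]
By \eqref{eq:coarea} applied to $|w|$, there is $t\in(\eta,1-\eta)$ with $\frm(\{|w|=t\})=0$
such that $K:=\{|w|\ge t\}$ satisfies $P(K)\le P(E)+\eps/2$.

The sets $K^\pm:=\{\pm w\ge t\}$ are closed, disjoint, and contained in $U$. On
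$K^\pm\Delta F^\pm$ we have $|w-(\chi_{F^+}-\chi_{F^-})|\ge\eta$, and so
$\frm(K^\pm\Delta F^\pm)\le\eta$. If $A\subset E$, then $(A\cup K)\Delta E\subset K\Delta E$
has measure at most $2\eta$. Hence by \eqref{eq:submod} and \eqref{eq:lsc},
\[
P(A\cap K)\le P(A)+P(K)-P(A\cup K)\le P(A)+\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dust}]
Since $\frm$ is nonatomic on $\cA(E)$, repeated bisection gives partitions
$\{F_n^+,F_n^-\}\subset\cA(E)$ of $E$ such that
$\frm(F_1^{e_1}\cap\dots\cap F_n^{e_n})=2^{-n}\frm(E)$ for all signs $e_1,\dots,e_n$.
Consequently $\bigcap_{n\ge k}F_n^{e_n}$ is a null set for every $k$ and every sequence of
signs.

Let $K_n^\pm$ be given by Lemma \ref{lem:separate} for $F_n^\pm$ and $\eps_n:=2^{-n}\eps$. Set
$K_n:=K_n^+\cup K_n^-$ and $K:=\bigcap_nK_n$. Then $K$ is closed and totally bounded, hence
compact. Also $\frm(K\setminus E)\le\inf_n\eps_n=0$ and
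$\frm(E\setminus K)\le\sum_n\eps_n=\eps$. By the lemma and induction,
\[
P(E\cap K_1\cap\dots\cap K_n)\le P(E)+\eps_1+\dots+\eps_n,
\]
so $P(K)\le P(E)+\eps$ by lower semicontinuity.

A connected component $Z$ of $K$ lies, for each $n$, in one of the disjoint closed sets
$K_n^\pm$, say in $K_n^{e_n}$. Thus for every $k$,
\[
\frm(Z)\le\frm\Big(\bigcap_{n\ge k}F_n^{e_n}\Big)
+\sum_{n\ge k}\frm(K_n^{e_n}\setminus F_n^{e_n})\le\sum_{n\ge k}\eps_n,
\]
and so $\frm(Z)=0$.
\end{proof}

In the absence of a density theorem we use the following known form of the weak type estimate
for the modified maximal operator, cf.\ \cite{Sa}.

\begin{lemma}\label{lem:maximal}
Let $\sigma,\nu$ be finite Borel measures on $X$. For $\sigma$-a.e.\ $x$ and every $\kappa>2$
there is $C<\infty$ such that $\nu(\overline B(x,r))\le C\sigma(B(x,\kappa r))$ for all
$0<r\le1$.
\end{lemma}

\begin{proof}
By monotonicity in $\kappa$, it is enough to consider one $\kappa>2$. For $t>0$, let $A_t$ be
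the set of points $x$ for which there is $r_x\in(0,1]$ with
$\nu(\overline B(x,r_x))>t\sigma(B(x,\kappa r_x))$. For $j=0,1,\ldots$ in turn, select a maximal
family of balls $\overline B(x,r_x)$ with $(\kappa-1)^{-j-1}<r_x\le(\kappa-1)^{-j}$ that are
disjoint from each other and from those selected before. The selected balls
$\overline B(x_i,r_i)$ have positive $\nu$-measure, so they are countably many. Every
$\overline B(x,r_x)$ meets one of them with $r_x<(\kappa-1)r_i$, and then
$x\in B(x_i,\kappa r_i)$. Thus $A_t$ is covered by an open set of $\sigma$-measure at most
$\nu(X)/t$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We may assume $\frm(E)>0$. Let $B:=B(x,r)$ and $D:=\overline B(x,\lambda r)$, and suppose that
$c:=c_\lambda(x,r)<\infty$. If $F$ has finite perimeter and $u_i$ is an optimal sequence for
$P(F)$, then
\[
\limsup_{i\to\infty}\int_D\lip u_i\dfrm\le P(F)-P(F,X\setminus D)=P(F,D).
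\]
Applying the definition of $c$ to $u_i$ and passing to the limit, we get
\[
2\frm(F\cap B)\frac{\frm(B\setminus F)}{\frm(B)}\le cP(F,D).
\]
So $\frm(F\cap B)\le cP(F,D)$ whenever $\frm(F)\le\frm(B)/2$. Since $E$ is diffuse, it is a
finite disjoint union of such sets $F\in\cA(E)$. Summing with the help of
Proposition \ref{prop:algebra}, we obtain
\[
\sigma(B(x,r))\le c_\lambda(x,r)P(E,\overline B(x,\lambda r)).
\]
Both claims now follow from Lemma \ref{lem:maximal} with $\nu:=P(E,\cdot)+\frm|_U$, where $U$
is the $1$-neighborhood of $E$.
\end{proof}

\section{Decomposition theorem}\label{sec:decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\widetilde\frm$ be a finite measure with the same null sets as $\frm$. Up to null
sets, $\widetilde\frm$ has at most countably many atoms $\{E_i\}_{i\in I}$ in $\cA(E)$. We take
them disjoint and put $E_0:=E\setminus\bigcup_iE_i$. By Proposition \ref{prop:algebra}, each
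$E_i$, $i\in I$, is indecomposable and the perimeters add up to $P(E)$.

Let $A\subset E$ be indecomposable with $\frm(A)>0$. By \eqref{eq:cara}, for each $F\in\cA(E)$
one of $A\cap F$ and $A\setminus F$ is a null set. Thus $A$ is contained, up to a null set, in
a single member of any countable partition of $E$ into sets from $\cA(E)$. As $E_0$ contains no
atom, it splits into finitely many such sets of $\widetilde\frm$-measure less than
$\widetilde\frm(A)$. Hence $A$ is essentially contained in exactly one $E_i$, $i\in I$.
In particular, $E_0$ is diffuse.

If $\{E_0'\}\cup\{E_j'\}_{j\in J}$ is another partition as in the statement, then all of its
members belong to $\cA(E)$ by \eqref{eq:subadd}. The sets $E_j'$, $j\in J$, are then atoms, and
$E_0'$ contains no atom. So the two partitions agree up to null sets.

(ii) By (i), the decomposition property fails exactly when there is a diffuse set of positive
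measure. Intersecting such a set with a large ball of finite perimeter, we may take it to be
bounded. Proposition \ref{prop:dust} then gives a compact set of finite perimeter and positive
measure whose components are all null sets.

Conversely, let $K$ be such a compact set; we show that it is diffuse. Suppose that $K$ is the
disjoint union of nonempty closed sets $K_1,K_2$. They have disjoint open neighborhoods
$U_1,U_2$ of finite perimeter. So $K_j=K\cap U_j$ has finite perimeter, and its perimeter
measure is concentrated on $K_j$. Hence
\[
P(K_1)+P(K_2)=P(K_1,U_1)+P(K_2,U_2)=P(K,U_1\cup U_2)\le P(K),
\]
that is, $K_1\in\cA(K)$. If $A\subset K$ is indecomposable with $\frm(A)>0$, then by
\eqref{eq:cara} the support of $\frm|_A$ lies in $K_1$ or in $K_2$. As this holds for every
such splitting, the support lies in one quasicomponent of $K$. In a compact metric space
quasicomponents are components, so $K$ has a component of positive measure, a contradiction.
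\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Suppose that the decomposition property fails. As above, there is a bounded diffuse set $E$ of
positive measure. Pick $x\in E$ at which both \eqref{eq:growth} and the conclusion of
Proposition \ref{prop:decay} hold. Fix $\kappa>2$, and put $\Lambda:=\kappa\lambda$ and
$a_n:=\log\big(1/\sigma(B(x,\Lambda^{-n}))\big)$. These numbers are finite by the first
inequality of the proposition. The second gives
\begin{equation}\label{eq:recursion}
a_n\ge a_{n-1}+\log\frac1{c_\lambda(x,\Lambda^{-n})}-\log C,\qquad n\ge1.
\end{equation}
Since $c_\lambda(x,\Lambda^{-n})\le C_P\Lambda^{-n}$, summing yields
$a_n\ge\frac12n^2\log\Lambda-O(n)$. Given a small $r$, choose $n$ with
$\Lambda^{-n-1}<\kappa r\le\Lambda^{-n}$. By the first inequality again,
\[
\log\frac1{\frm(B(x,r))}\ge a_n-\log C\ge\frac{\log^2(1/r)}{2\log\Lambda}-O(\log(1/r)).
\]
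For $\kappa$ close to $2$ this contradicts \eqref{eq:growth}.

Finally, suppose that $X$ has Hausdorff dimension less than $s<\infty$. For each $j$, the set of
points $x$ such that $\frm(B(x,r))\le r^s$ for all $r<1/j$ has $\frm$-measure at most a constant
times its $s$-dimensional Hausdorff measure, which is zero. So at a.e.\ point
$\frm(B(x,r))>r^s$ along a sequence $r\to0$, and the lower limit in \eqref{eq:growth} vanishes.
\end{proof}

\begin{remark}
In spaces of finite Hausdorff dimension, much less than the Poincar\'e inequality is needed.
It is enough that for a.e.\ $x$ there is $\lambda\ge1$ with $c_\lambda(x,r)\to0$ as $r\to0$, so
the usual constant $C_P$ may blow up like $o(1/r)$. Indeed, \eqref{eq:recursion} then gives
$a_n/n\to\infty$, whence $\log\frm(B(x,r))/\log r\to\infty$ at a.e.\ point of a bounded diffuse
set. By the last paragraph of the proof, such points form a null set.
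\end{remark}

\section{Sharpness}\label{sec:example}

In this section we prove Theorem \ref{thm:sharp}. We first build a space in which every large
ball has most of its mass in a fixed set of very small measure and perimeter. This is in the
spirit of the examples of Davies \cite{Da} and Preiss \cite{Pr} on the failure of
differentiation of measures. We then glue rescaled copies of it, in a way reminiscent of
Laakso's spaces \cite{La}. The Poincar\'e inequality is verified by means of random curves, an
idea going back to Semmes \cite{Se}. Below, $C$ denotes absolute constants that may change from
line to line, and $\asymp$ means comparability with absolute constants.

\subsection{Random curves}

\begin{definition}
Let $\mu,\theta$ be Borel probability measures on a compact metric space, and let $L>0$. We say
that $\mu$ is \emph{$L$-joined to $\theta$} if there is a random curve $\gamma$, defined on
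$[0,1]$ and of length at most $L$, such that $\gamma(0)$ and $\gamma(1)$ are independent with
laws $\mu$ and $\theta$, and
\[
\Ex\int_\gamma g\,ds\le L\int g\,d\mu\quad\textrm{for every Borel }g\ge0.
\]
We say that $\mu$ is \emph{$L$-joined} if this holds for some $\theta$.
\end{definition}

We record three observations.
\begin{enumerate}[(a)]
\item If $\mu$ is $L$-joined and $g$ is an upper gradient of $u\in L^1(\mu)$, then
\[
\int\Big|u-\int u\,d\mu\Big|\,d\mu\le2L\int g\,d\mu.
\]
Indeed, conditioning on $\gamma(1)$ gives a point $y$ with
$\int|u-u(y)|\,d\mu\le L\int g\,d\mu$.
\item If $\mu$ is $L$-joined to $\theta$ and $f\mu$ is a probability measure with
$M^{-1}\le f\le M$, then $f\mu$ is $M^2L$-joined to $\theta$. To see this, reweight the law of
$\gamma$ by $f(\gamma(0))$.
\item A probability measure with nondecreasing density $p$ on an interval of length $\ell$ is
$\ell$-joined, by straight segments, to the Dirac mass at the right end point. This is because
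the mass to the left of $y$ is at most $\ell p(y)$. The symmetric statement holds for
nonincreasing densities.
\end{enumerate}

The next lemma allows us to take products with a constant independent of the number of factors.

\begin{lemma}\label{lem:product}
Let $\mu_1,\dots,\mu_k$ be $L$-joined measures on $Y_1,\dots,Y_k$, and equip
$Y_1\times\dots\times Y_k$ with the maximum metric. Then $\mu_1\otimes\dots\otimes\mu_k$ is
$30L$-joined to itself.
\end{lemma}

\begin{proof}
It is enough to construct, for one $L$-joined measure $\mu$, a random $30L$-Lipschitz curve
$\Gamma$ on $[0,1]$ with independent end points, such that $\Gamma(s)$ has law $\mu$ for every
$s$. Indeed, we can then run independent curves of this kind in all factors simultaneously.

Reparametrize $\gamma$ so that it first rests at $\gamma(0)$ and then moves at speed $L$. Then
$\Ex\int_0^1g(\gamma(s))\,ds\le2\int g\,d\mu$ for $g\ge0$. Hence the formula
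\[
\int g\,Af\,d\mu=\Ex\Big[f(\gamma(0))\int_0^1g(\gamma(s))\,ds\Big]
\]
defines an operator $A$ on $L^\infty(\mu)$ of norm at most $2$, and $\int Af\,d\mu=\int f\,d\mu$.
The function $f:=\sum_{j\ge0}(-A/4)^j1$ satisfies $\|f-1\|_\infty\le1$ and $f+Af/4=1$. Thus
$f\ge0$ and $\int f\,d\mu=4/5$.

Reweight the law of $\gamma$ by $\frac54f(\gamma(0))$; the end points remain independent. Let
$\widetilde\gamma$ rest at $\gamma(0)$ for time $4/5$ and run through $\gamma$ in the remaining
time $1/5$. It is $5L$-Lipschitz, and the average over $s\in[0,1]$ of the law of
$\widetilde\gamma(s)$ is $(f+Af/4)\mu=\mu$.

Take independent points $p_0,q_0,p_1,q_1,\ldots$, where $p_i$ has the law of
$\widetilde\gamma(0)$ and $q_i$ that of $\widetilde\gamma(1)$. Define a curve $\beta$ on
$[0,\infty)$ as follows. On $[2i,2i+1]$ it is a copy of $\widetilde\gamma$ conditioned to go
from $p_i$ to $q_i$. On $[2i+1,2i+2]$ it is the reversal of a copy conditioned to go from
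$p_{i+1}$ to $q_i$. Given the points, these copies are taken to be independent. The law of
$\beta(s)$ is $2$-periodic in $s$, with average $\mu$ over a period. Moreover,
$\beta|_{[0,2]}$ and $\beta|_{[4,\infty)}$ are independent.

Let $U,U'$ be uniform on $[0,2]$, independent of each other and of $\beta$, and set
\[
\Gamma(s):=\beta\big(U+s(4+U')\big).
\]
This curve is $30L$-Lipschitz. For each $s$ the argument of $\beta$ is uniform modulo $2$, so
$\Gamma(s)$ has law $\mu$. Since $U$ and $U+U'$ are independent and uniform modulo $2$, the
points $\Gamma(0)$ and $\Gamma(1)$ are independent.
\end{proof}

\subsection{The building block}

Fix a real number $N\ge1$. By a theorem of Erd\H os and Sachs \cite{ES}, for every integer
$k\ge3$ there is a connected $3$-regular graph of girth at least $k$ with at most $2^{k+1}$
vertices. Giving the edges length $(\log2)/N$, we obtain a metric graph $G$ of total length at
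most $e^{CN}$ in which every cycle is longer than $60$.

A \emph{random ray} from $p\in G$ is the unit speed path $\xi$ that starts in a uniformly chosen
direction and, at each vertex, continues along one of the two other edges with equal
probability. A point at distance $a\in(0,28]$ from $p$ is reached by exactly one
non-backtracking path of length at most $28$. This path passes $aN/\log2+O(1)$ vertices, so the
point equals $\xi(a)$ with probability $\asymp e^{-Na}$. Therefore, for Borel $g\ge0$,
\begin{equation}\label{eq:polar}
\int_{B(p,28)}g\,d\mathcal H^1\asymp\Ex\int_0^{28}g(\xi(a))e^{Na}\,da,
\qquad\textrm{and}\quad d_G(p,\xi(a))=a\ \textrm{ for }a\le28.
\end{equation}

Let $W:=G\times G\times\{+,-\}$. The distance $d_W$ between two points with the same sign is the
sum of the distances in the two copies of $G$, and it is infinite for opposite signs. Let
$T:=[0,2]\times W$; we call the first coordinate the \emph{height}. Write $\bar t:=\min\{t,1\}$
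and
\[
R_r(t,t'):=r(1+\bar t+\bar t'+r),
\]
and define
\[
d_T\big((t,w),(t',w')\big):=\min\Big\{4,\ \inf\{r>0\colon|t-t'|<r,\ d_W(w,w')<R_r(t,t')\}\Big\}.
\]
This is a metric, because for $|t-t'|<r$ and $|t'-t''|<s$ we have
\[
R_{r+s}(t,t'')-R_r(t,t')-R_s(t',t'')=r(\bar t''-\bar t'+s)+s(\bar t-\bar t'+r)\ge0.
\]
It satisfies $|t-t'|\le d_T\le\max\{|t-t'|,d_W\}$, so $T$ is compact. For $0<r\le4$,
\[
B((t,w),r)=\{(t',w')\colon|t-t'|<r,\ d_W(w,w')<R_r(t,t')\}.
\]

Equip $T$ with the probability measure $\nu:=h(t)\,dt\otimes dw$. Here $dw$ is the normalized
product of the two length measures and counting measure, and $h$ is the probability density on
$[0,2]$ proportional to $e^{-N\bar t/2}$. The integral of $e^{-N\bar t/2}$ lies between
$e^{-N/4}/2$ and $2$. Hence
\begin{equation}\label{eq:density}
h\ge e^{-N/2}/2\ \textrm{ on }[0,2],\qquad h\le2e^{-N/4}\ \textrm{ on }[1,2].
\end{equation}
The ball $B((t,w),r)$ contains all points with $|t-t'|<r$ and $d_W(w,w')<r$, so
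\begin{equation}\label{eq:blockvolume}
\nu(B(z,r))\ge e^{-CN}r^3\quad\textrm{for all }z\in T,\ 0<r\le4.
\end{equation}

Although $\nu$ is concentrated near height $0$, balls widen so quickly with the height that the
large ones carry their mass at the top. This is what the next lemma uses.

\begin{lemma}\label{lem:block}
Let $z=(t,w)\in T$ and $0<r\le4$. For a nondegenerate interval $J\subset[0,2]\cap(t-r,t+r)$, let
$\mu_J$ be the normalized restriction of $\nu$ to $B(z,r)\cap(J\times W)$. Then $\mu_J$ is
$Cr$-joined. Moreover, all the measures $\mu_J$ with $2\in J$ are $Cr$-joined to one and the same
measure, which is concentrated on $\{2\}\times W$.
\end{lemma}

\begin{proof}
The sign is constant on the ball, so we omit it and write $w=(p,q)$. Put $R(y):=R_r(t,y)$, so
that $r\le R(y)\le7r\le28$. Let
\[
V(R):=\int_0^Rce^{Nc}\,dc,\qquad U(R):=e^{-NR}V(R).
\]
The function $U(R)/R=\int_0^R(1-a/R)e^{-Na}\,da$ is increasing, while
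$U(R)/R^2=\int_0^1(1-a)e^{-NRa}\,da$ is decreasing. It follows that $V'(R)/V(R)=R/U(R)$ is
decreasing, and that $U(R(y))\asymp U(r)$. Thus
\begin{equation}\label{eq:marginal}
e^{-N\bar y/2}V(R(y))\asymp b\,e^{N(r-1/2)\bar y}
\end{equation}
for a number $b$ independent of $y$. For $v\in(0,1)$, define $c(y,v)\in(0,R(y))$ by
$V(c(y,v))=vV(R(y))$. For $y\ne1$ we have, with $c=c(y,v)$ and $R=R(y)$,
\begin{equation}\label{eq:speed}
0\le\partial_yc=R'(y)\,\frac{V'(R)/V(R)}{V'(c)/V(c)}\le r\le4.
\end{equation}

Take the following independent random objects: a point $y\in J$ with density proportional to
$e^{N(r-1/2)\bar y}$, numbers $v,\tau$ uniform on $(0,1)$, and random rays $\xi,\eta$ from $p,q$.
Set
\[
\Phi(y,c,\tau,\xi,\eta):=\big(y,\,\xi(\tau c),\,\eta((1-\tau)c)\big),
\]
and let $\widehat\mu$ be the law of $\Phi(y,c(y,v),\tau,\xi,\eta)$. Given $y$, the variable
$c(y,v)$ has density $ce^{Nc}/V(R(y))$ on $(0,R(y))$. The map
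$(c,\tau)\mapsto(\tau c,(1-\tau)c)$ has Jacobian $c$. So \eqref{eq:polar} and
\eqref{eq:marginal} show that $\mu_J\asymp\widehat\mu$. By (b), it suffices to prove the claims
for $\widehat\mu$.

Let $(v',\tau',\xi',\eta')$ be an independent copy of $(v,\tau,\xi,\eta)$. The density of $y$ is
monotone; let $y^*$ be an end point of $J$ towards which it is nondecreasing. Starting from
$\Phi(y,c(y,v),\tau,\xi,\eta)$, we move in three stages.
\begin{enumerate}[1.]
\item Move $\tau$ to $0$. There $\Phi$ does not depend on $\xi$, and we replace $\xi$ by $\xi'$.
Move $\tau$ to $1$, replace $\eta$ by $\eta'$, and move $\tau$ to $\tau'$.
\item Move $c$ from $c(y,v)$ up to $R(y)$, and then down to $c(y,v')$.
\item Move $y$ to $y^*$, keeping $c=c(y,v')$.
\end{enumerate}
Each of the three pieces of Stage 1 lies in a full segment $\tau\in[0,1]$, traversed at speed at
most $2c\le14r$, whose remaining parameters have the same joint law as in the definition of
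$\widehat\mu$. So each contributes at most $14r\int g\,d\widehat\mu$ to $\Ex\int_\gamma g\,ds$.
In Stage 2 the speed is at most $1$, and the conditional density of $c$ is increasing on an
interval of length at most $7r$. By (c), each of its two pieces contributes at most
$7r\int g\,d\widehat\mu$. In Stage 3 the speed is at most $4$ by \eqref{eq:speed}, and $J$ has
length at most $2r$. By (c), the contribution is at most $8r\int g\,d\widehat\mu$.

The total length is at most $64r$. The end point $\Phi(y^*,c(y^*,v'),\tau',\xi',\eta')$ is
independent of the starting point, and its law depends on $J$ only through $y^*$. Finally,
suppose $2\in J$. If $r\ge1/2$, the density of $y$ is nondecreasing. If $r<1/2$, then
$J\subset[1,2]$ and the density is constant. In both cases we can take $y^*=2$.
\end{proof}

\subsection{The space}

Fix $\lambda\ge1$ and put $\Lambda:=2\lambda$. Let $(T_0,d_0,\nu_0)$ be the interval $[0,2]$
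with normalized Lebesgue measure, the height of a point being the point itself. By (c), the
analog of Lemma \ref{lem:block} holds in $T_0$ for all $r>0$. For $n\ge1$, let
$(T_n,d_n,\nu_n)$ be the building block with parameter $N_n:=8n\log\Lambda$ and metric
$d_n:=\Lambda^{-n}d_T$. In $T_n$, Lemma \ref{lem:block} applies to radii $r\le4\Lambda^{-n}$ and
gives $Cr$-joined measures.

Let $Z:=\prod_{n\ge0}T_n$, which is compact in the metric $\sup_nd_n$. For $z\in Z$, denote by
$t_n(z)$ the height of $z_n$, and put $\delta_n(z_n):=\Lambda^{-n}(2-t_n(z))$. This is a
$1$-Lipschitz function on $T_n$. Define
\[
\rho_j(z,z'):=\delta_j(z_j)+\delta_j(z_j'),\qquad
d(z,z'):=\sup_{n\ge0}\ \min\Big\{d_n(z_n,z_n'),\ \min_{j<n}\rho_j(z,z')\Big\},
\]
where $\min\emptyset=\infty$. Thus once a coordinate reaches height $2$, all later coordinates
are forgotten.

To check the triangle inequality, let $a:=d(z,z')$ and $b:=d(z',z'')$. Let $k\le\infty$ be the
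least index with $\rho_k(z,z')\le a$ or $\rho_k(z',z'')\le b$. For $n\le k$ we have
$d_n(z_n,z_n')\le a$ and $d_n(z_n',z_n'')\le b$, so $d_n(z_n,z_n'')\le a+b$. If $k<\infty$, then
also $\rho_k(z,z'')\le a+b$ since $\delta_k$ is $1$-Lipschitz, and this bounds the terms with
$n>k$. Hence $d(z,z'')\le a+b$.

Let $(X,d)$ be the metric space obtained by identifying points at distance zero. The quotient
map $\pi\colon(Z,\sup_nd_n)\to X$ is $1$-Lipschitz, so $X$ is compact. Let $\frm$ be the image
of $\bigotimes_n\nu_n$ under $\pi$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the measure of balls.} Let $z\in Z$ and $0<r\le1$. Then
$\frm(B(\pi z,r))\ge\prod_n\nu_n(B(z_n,r))$. The factor with $n=0$ is at least $r/2$, and those
with $n\ge1$ and $r>4\Lambda^{-n}$ equal $1$. There are at most $\log(4/r)/\log\Lambda$ other
factors. Each of them has $N_n\le8\log(4/r)$, and so is at least $(r/4)^C$ by
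\eqref{eq:blockvolume}. Therefore
\[
\log\frac1{\frm(B(\pi z,r))}\le\log\frac2r+C\,\frac{\log^2(4/r)}{\log(2\lambda)},
\]
which gives the required estimate.

\emph{Step 2: the Poincar\'e inequality.} Call $r$ \emph{good} if $r>2$, or if
$2\Lambda^{-n}<r\le4\Lambda^{-n}$ for some $n\ge1$. We claim that for good $r$, the normalized
restriction of $\frm$ to any ball $B(\pi z,r)$ is $Cr$-joined.

Let $k$ be the least index with $\delta_k(z_k)<r$. Since $\delta_n\le2\Lambda^{-n}$, we have
$k=0$ in the first case and $k\le n$ in the second. Hence $r\le4\Lambda^{-j}$ for $1\le j\le k$.
Put $B_j:=B(z_j,r)\subset T_j$ and
\[
S:=\{z_k'\in B_k\colon\delta_k(z_k)+\delta_k(z_k')<r\}.
\]
The terms in the supremum defining $d(z,z')$ tend to zero, so $d(z,z')<r$ if and only if each
term is less than $r$. Since $\rho_j(z,z')\ge r$ for $j<k$, the conditions with index $j\le k$
say that $z_j'\in B_j$. If $z_k'\in S$, the remaining conditions hold automatically. If
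$z_k'\in B_k\setminus S$, they say that the tail $\omega:=(z_j')_{j>k}$ belongs to a Borel set
$\Omega$ that does not depend on $z_0',\dots,z_k'$. Thus
\[
\pi^{-1}(B(\pi z,r))=Y\times\big[(B_k\times\Omega)\cup(S\times\Omega^c)\big],
\qquad Y:=\prod_{j<k}B_j.
\]

Let $(y,p,\omega)$ be a random point of this set, distributed according to the normalized
product measure. Then $y$ is independent of $(p,\omega)$. Given $\omega$, the law of $p$ is the
normalized restriction of $\nu_k$ to $B_k$ or to $S$. Both are measures of the form $\mu_J$ with
$2\in J$. So by Lemma \ref{lem:block}, both are $Cr$-joined to the same measure $\theta$,
concentrated at height $2$. By Lemmas \ref{lem:block} and \ref{lem:product}, the law of $y$ is
$Cr$-joined to itself.

Now first move $y$ to an independent copy $y'$, keeping $(p,\omega)$ fixed. Then move $p$ to a
point $q$ with law $\theta$ and independent of $(y,y',p,\omega)$, keeping $(y',\omega)$ fixed.
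Project this curve to $X$. It has length at most $Cr$. By Fubini's theorem, the expected
integral of any $g\ge0$ along it is at most $Cr$ times the mean value of $g$ over $B(\pi z,r)$.
Since $\delta_k(q)=0$, its end point $\pi(y',q,\omega)$ does not depend on $\omega$, and so it is
independent of the starting point. This proves the claim.

Because $\Lambda=2\lambda$, every interval $[r,\lambda r]$ with $r>0$ contains a good radius
$r'$. Writing $B:=B(x,r)$ and $B':=B(x,r')$, we obtain from the claim and (a) that
\[
\int_B|u-u_B|\dfrm\le2\int_{B'}|u-u_{B'}|\dfrm\le C\lambda r\int_{B(x,\lambda r)}g\dfrm
\]
for every integrable $u$ and every upper gradient $g$ of $u$.

\emph{Step 3: failure of the decomposition property.} By the definition of $d$,
\begin{equation}\label{eq:local}
d(z,z')<\min_{j<n}\delta_j(z_j)\quad\Longrightarrow\quad
d_j(z_j,z_j')\le d(z,z')\ \textrm{ for all }j\le n.
\end{equation}
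Let $K_0:=\{z\in Z\colon t_n(z)\le1\textrm{ for all }n\ge0\}$ and $K:=\pi(K_0)$. By
\eqref{eq:local}, $\pi^{-1}(K)=K_0$ and $\pi$ is injective on $K_0$. So $K$ is compact and
homeomorphic to $K_0$. By \eqref{eq:density}, for $n\ge1$ the density of $t_n$ on $[1,2]$ is at
most $2\Lambda^{-2n}$. Thus
\[
\frm(K)\ge\frac12\prod_{n\ge1}(1-2\Lambda^{-2n})>0.
\]
For each $n\ge1$, the sign of $z_n$ is a continuous function on $K$. These signs are independent
and uniformly distributed under $\bigotimes_n\nu_n$, and they are constant on each connected
component of $K$. Hence every component is a null set.

It remains to show that $P(K)<\infty$. For $0<\eps<1/2$, let $\phi$ equal $1$ on $[0,1]$, vanish
on $[1+\eps,2]$, and be affine in between. For $n\ge0$ put
$u(z):=\min_{j\le n}\phi(t_j(z))$. If $t_j(z)>3/2$ for some $j\le n$, then \eqref{eq:local},
applied with the least such $j$ in place of $n$, shows that $u$ vanishes on a $d$-neighborhood
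of $z$. Otherwise \eqref{eq:local} shows that each $t_j$, $j\le n$, is $\Lambda^j$-Lipschitz on a
$d$-neighborhood of $z$. So $u$ defines a locally Lipschitz function on $X$, and
\[
\int_X\lip u\dfrm\le\sum_{j\le n}\frac{\Lambda^j}\eps\,\nu_j(\{1\le t_j\le1+\eps\})
\le\frac12+2\sum_{j\ge1}\Lambda^{-j}\le\frac52.
\]
Letting $\eps\to0$ and then $n\to\infty$, we get $u\to\chi_K$ in $L^1(X)$. Hence $P(K)\le5/2$.
By Theorem \ref{thm:main}(ii), $X$ does not have the decomposition property.
\end{proof}

\begin{remark}
Let $F_n$ be the part of $K$ where the sign of $z_n$ is positive. Then $F_n\in\cA(K)$, so
$P(F_n)\le5/2$, while $\frm(F_n\Delta F_k)=\frm(K)/2$ for $n\ne k$. Thus the embedding of
$\mathrm{BV}(X)$ into $L^1(X)$ can fail to be compact in a compact space that supports the
$(1,1)$-Poincar\'e inequality with $\lambda=1$.
\end{remark}

\end{document}
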